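# Fox's trapezoidal conjecture for alternating links of braid index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Fox's trapezoidal conjecture, and its refinement by Hirasawa and Murasugi, for all alternating links of braid index at most three. For closed alternating 3-braids we determine exactly which of Fox's inequalities are strict. We also prove a gluing theorem along Conway circles. It extends the result to families of alternating braids on any number of strands, and reduces Fox's conjecture to twistings of diagrams with no nontrivial Conway circle.

## 1. Introduction

Let $K$ be an oriented non-split alternating link. By Crowell and Murasugi [Cr, M1],
$$\Delta_K(t)\doteq\sum_{i=0}^d(-1)^ia_it^i,\qquad a_i=a_{d-i}>0 .$$
In 1962 Fox [F] conjectured that the coefficients are *trapezoidal*:
$$a_0<\dots<a_k=\dots=a_{d-k}>\dots>a_d\quad\text{for some }k\le d/2 .$$
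The number $\ell(K)=d-2k+1$ is the *stable length*. Hirasawa and Murasugi [HM] conjectured in addition that $\lfloor \ell(K)/2\rfloor\le\lfloor(|\operatorname{sig}K|+1)/2\rfloor$, where $\operatorname{sig}$ is the signature.

**Previous results.** Fox's conjecture is known for:

- two-bridge links [H], for which Chen [Ch] proved the refinement for knots;
- a large family of algebraic links [M3];
- knots of genus two [OS], and of genus at most four [S2];
- special alternating links, those with an alternating diagram whose crossings all have one sign (Hafner, Mészáros and Vidinas [HMV]; see [GY] for a generalization);
- diagrammatic Murasugi sums of special alternating links in which all sums have length less than three, and links with one sufficiently long twist region (Azarpendar, Juhász and Kálmán [AJK]; see also [MSV, Bo]);
- some families of 4-braids [AC2, Sa].

The remaining difficulty is Murasugi sums of unbounded length [MSV]. The basic examples are the closures of the alternating 3-braids
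$$\sigma_1^{p_1}\sigma_2^{-q_1}\cdots\sigma_1^{p_s}\sigma_2^{-q_s},\qquad p_i,q_i\ge1. \tag{1}$$
For these the conjecture was known when $s\le3$ [AlC], when all exponents equal $1$ [AC1], and when one twist region contains more than about half of the crossings [AJK]. For general alternating 3-braids, [AJK] proves weaker inequalities.

**New results.**

**Theorem A.** *Let $K$ be the closure of (1), with any $s\geq 1$. Put $p=\sum p_i$, $q=\sum q_i$ and $n=p+q$, and let $m$ be the largest of the $p_i$ and $q_i$. Then $K$ satisfies Fox's conjecture, and*
$$\ell(K)\le|p-q|+1=|\operatorname{sig}K|+1 ,$$
*with equality if $s=1$. If $s\ge2$, then $\ell(K)$ is the least positive integer that is at least $2m-n+3$ and congruent to $n-1$ modulo $2$.*

For example, if $K$ is a knot with $s\ge2$ and $m<n/2$, the $a_i$ increase strictly up to the middle.

**Corollary B.** *The conjectures of Fox and of Hirasawa–Murasugi hold for every non-split alternating link of braid index at most three.*

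A *twisting* of an oriented diagram replaces each crossing by a 2-braid with $k\ge0$ crossings of the same sign and parallel strands. The number $k$ may depend on the crossing. Call an alternating diagram *robust* if all its connected twistings satisfy Fox's conjecture. Closed alternating 3-braids are robust by Theorem A, and special alternating diagrams are robust by [HMV]. A *Conway circle* is a simple closed curve in $S^2$ meeting the diagram transversally in four points.

**Theorem C.**

1. *Let $D,D'$ be connected robust diagrams. Remove from each a small disc around a crossing, the two crossings having the same sign, and glue the remaining tangles compatibly with orientations. The resulting alternating diagram is robust.*
2. *If Fox's conjecture is false, it fails for a twisting of a connected alternating diagram in which every Conway circle has at most one crossing on one of its sides.*

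We do not prove Fox's conjecture in general, nor its log-concave strengthening for 3-braids.

**Method.** We use the idea by which Lee and Vafaee [LV] classified L-space knots among closed 3-braids. The polynomial $(1+t+t^2)\Delta$ is a Burau trace plus two monomials. So if the normal form of a braid is a power of the full twist times an alternating braid, the full twists only move a few explicit monomials.

We combine this with the identity $\operatorname{tr}AB=\operatorname{tr}A\operatorname{tr}B-\operatorname{tr}AB^{-1}$. For a suitable factorization $AB$ of (1), the normal form of $AB^{-1}$ is one full twist times a shorter alternating braid. The extra monomials can then be absorbed, leaving a positive recursion.

The Burau traces themselves are rank polynomials of circular fence posets. Their unimodality was settled in [OR, OOR], partly by trace identities. This does not directly give Fox's conjecture, because one must still subtract two monomials and divide.

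## 2. Trapezoidal polynomials

For $k\in\mathbb Z$ put
$$[k]=\frac{x^k-x^{-k}}{x-x^{-1}},\qquad c_k=x^k+x^{-k}.$$
Then $[-k]=-[k]$, $c_k=[k+1]-[k-1]$ and $c_jc_k=c_{j+k}+c_{j-k}$. Also
$$(x-x^{-1})^2[j][k]=c_{j+k}-c_{j-k}, \tag{2}$$
$$[j][k]=[j-1][k+1]+[k-j+1], \tag{3}$$
$$[j][k]=[\,|j-k|+1]+[\,|j-k|+3]+\dots+[j+k-1]\qquad(j,k\ge1). \tag{4}$$

Write $f\succeq g$ if $f-g$ is a nonnegative integer combination of $[1],[2],\dots$. For $f\succeq0$, the *support* of $f$ is the set of $j$ such that $[j]$ occurs in $f$. If $f\neq0$, let $\ell(f)$ be the least element of the support and $h(f)$, the *top*, the greatest. If $f\succeq g\succeq0$ and $g\ne0$, then $\ell(f)\le\ell(g)$.

A *string* is a set $\{j,j+2,\dots,j+2r\}$. Call $f$ *trapezoidal* if $f\succeq0$ and its support is a string or is empty.

For a non-split alternating link put
$$P_K=\sum_{i=0}^d a_ix^{d-2i}=\sum_{0\le i\le d/2}(a_i-a_{i-1})[d+1-2i],\qquad a_{-1}=0 .$$
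For a split link put $P_K=0$. Fox's conjecture says exactly that $P_K$ is trapezoidal, and then $\ell(K)=\ell(P_K)$.

**Lemma 1.** *Let $f,g$ be nonzero and trapezoidal.*

(a) *If $h(f)\equiv h(g)\pmod 2$ and $\ell(f)-2\le h(g)\le h(f)$, then $f+g$ is trapezoidal. Hence a sum of nonzero trapezoidal polynomials is trapezoidal if the set of their tops is a string.*

(b) *The product $fg$ is trapezoidal, $h(fg)=h(f)+h(g)-1$, and*
$$\ell(fg)\le\max\{2,\ \ell(f)-h(g)+1,\ \ell(g)-h(f)+1\}.$$

(c) *Let $n_1,\dots,n_4$ be positive integers with sum $n$, each at most $M$. Then $[n_1][n_2][n_3][n_4]$ is trapezoidal, with top $n-3$ and $\ell\le\max\{2,2M-n+3\}$.*

*Proof.* (a) The two supports overlap or are adjacent. For the second statement, add the summands in decreasing order of their tops.

(b) Expand $fg$ into products $[j][k]$. By (4) each is trapezoidal with top $j+k-1$, and these tops form a string. Moreover $\ell(fg)=1+\min|j-k|$. This minimum is at most $1$ unless one support lies entirely above the other.

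(c) Apply (b) to $[n_1][n_2]$ and $[n_3][n_4]$. ∎

## 3. A positive recursion

The reduced Burau representation of $B_3$ is given by
$$\psi(\sigma_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad \psi(\sigma_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix},$$
and $(1+t+t^2)\Delta_{\hat w}(t)\doteq\det(I-\psi(w))$ [Bi]. Put $t=-x^2$ and conjugate by $\operatorname{diag}(x,1)$. Then $\sigma_1\mapsto xR$ and $\sigma_2^{-1}\mapsto x^{-1}L$, where
$$R=\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix},\qquad L=\begin{pmatrix}x&0\\1&x^{-1}\end{pmatrix}.$$

We identify an alternating 3-braid with a word $w$ in $R,L$, and with the corresponding matrix. A *syllable* is a maximal run of equal letters in the cyclic word. If both letters occur there are $2s(w)$ syllables. Otherwise put $s(w)=0$.

Let $\delta=x^2-1+x^{-2}=(x-x^{-1})^2+1$. If $w$ has $p$ letters $R$ and $q$ letters $L$, define
$$P(w)=\frac{\operatorname{tr}w-c_{p-q}}{\delta},\qquad Q(w)=P(w)-[p][q].$$
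Since $\det(I-x^{p-q}w)=-x^{p-q}(\operatorname{tr}w-c_{p-q})$, we have $P(w)\doteq\Delta_{\hat w}(-x^2)$. So $P(w)=P_{\hat w}$ as soon as we know that $P(w)\succeq0$.

Because $R^T=L$, transposition reverses a word and exchanges the two letters. Both $P$ and $Q$ are invariant under transposition and cyclic permutation.

**Lemma 2.** *If $s(w)\le1$, then $Q(w)=0$. If $w=R^{p_1}L^{q_1}R^{p_2}L^{q_2}$, then $Q(w)=[p_1][q_1][p_2][q_2]$.*

*Proof.* By Cayley–Hamilton,
$$R^k=[k]R-[k-1]I,\qquad L^k=[k]L-[k-1]I. \tag{5}$$
Multiplying the matrices and using (2) gives
$$\operatorname{tr}R^pL^q=c_{p+q}+[p][q]=c_{p-q}+\delta[p][q]. \tag{6}$$
This proves the first claim.

For the second, let $N=LR-RL$. The traces of $N$, $NL$ and $NR$ vanish. So by (5),
$$\operatorname{tr}w-\operatorname{tr}R^{p_1+p_2}L^{q_1+q_2}=[q_1][p_2]\operatorname{tr}(NL^{q_2}R^{p_1})=[p_1][q_1][p_2][q_2]\operatorname{tr}(NLR).$$
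The left side is $\delta Q(w)$ by (6). Finally,
$$\operatorname{tr}(NLR)=\operatorname{tr}(LRLR)-\operatorname{tr}R^2L^2=([3]^2-2)-([5]+1)=\delta .\qquad ∎$$

Now suppose $s(w)\ge3$. After a cyclic permutation, write $w=AB$, where $A$ consists of three consecutive syllables and the middle one is a power of $L$. Then $A=RUR$ and $B=LVL$ for some words $U,V$. Define
$$C=U\,L\,V^T L .$$
Let $A$ have $\alpha$ letters $R$ and $\beta$ letters $L$. Let $B$ have $\gamma$ letters $R$ and $\eta$ letters $L$. Then $\alpha,\eta\ge2$ and $\beta,\gamma\ge1$. Put
$$u=\alpha+\eta,\qquad v=\beta+\gamma,\qquad n=u+v,\qquad \lambda=\alpha-\gamma-1,\qquad \mu=\eta-\beta-1 .$$
The word $C$ has $u-4$ letters $R$ and $v+2$ letters $L$, so its length is $n-2$.

**Proposition 3.** *Let $G=[\alpha][\beta][\gamma][\eta]-[\lambda][\mu]$. Then*
$$Q(w)=G+[u-3][v+1]+\bigl([\alpha+\beta+1]+[\alpha-1][\beta-1]\bigr)Q(B)+Q(C). \tag{7}$$

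*Proof.* Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $\det V=1$, we have $V^{-1}=JV^TJ^{-1}$. Direct multiplication gives $RL^{-1}J=-L$ and $J^{-1}L^{-1}R=L$. Hence
$$\operatorname{tr}AB^{-1}=\operatorname{tr}\bigl(U\cdot RL^{-1}J\cdot V^T\cdot J^{-1}L^{-1}R\bigr)=-\operatorname{tr}C .$$
(The sign is the full twist: $J=RL^{-1}R$ represents the half twist, and $J^2=-I$.) The trace identity for $SL_2$ therefore gives
$$\operatorname{tr}w=\operatorname{tr}A\operatorname{tr}B+\operatorname{tr}C .$$

Put $k=u-v$ and $e=\alpha-\beta+\gamma-\eta$. Substitute
$$\operatorname{tr}w=\delta P(w)+c_e,\qquad \operatorname{tr}B=\delta P(B)+c_{\gamma-\eta},\qquad \operatorname{tr}C=\delta P(C)+c_{k-6}.$$
By (6), $c_{\gamma-\eta}\operatorname{tr}A=\delta c_{\gamma-\eta}[\alpha][\beta]+c_e+c_k$. Also $c_k+c_{k-6}=c_3c_{k-3}=\delta c_1c_{k-3}$. Dividing by $\delta$,
$$P(w)=(\operatorname{tr}A)P(B)+c_{\gamma-\eta}[\alpha][\beta]+P(C)+c_1c_{k-3}.$$
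Since $\operatorname{tr}A=[\alpha][\beta]+c_{\alpha+\beta}$, this says that
$$Q(w)=(\operatorname{tr}A)Q(B)+Q(C)+[\alpha][\beta][\gamma][\eta]+E,$$
where
$$E=c_{\alpha+\beta}[\gamma][\eta]+c_{\gamma-\eta}[\alpha][\beta]-[\alpha+\gamma][\beta+\eta]+[u-4][v+2]+c_1c_{k-3}.$$

Multiply $E$ by $(x-x^{-1})^2$ and use (2). The first three terms give $c_{\lambda-\mu}-c_k$. The fourth gives $c_{n-2}-c_{k-6}$. The fifth gives $(c_3-c_1)c_{k-3}=c_k+c_{k-6}-c_{k-2}-c_{k-4}$. As $\lambda+\mu=k-2$, the total is
$$(c_{n-2}-c_{k-4})-(c_{\lambda+\mu}-c_{\lambda-\mu}).$$
By (2) again, $E=[u-3][v+1]-[\lambda][\mu]$. Finally, (4) gives $\operatorname{tr}A=[\alpha+\beta+1]+[\alpha-1][\beta-1]$. ∎

The only subtraction in (7) occurs inside $G$.

**Lemma 4.** *$G$ is trapezoidal, $h(G)=n-3$, and $\ell(G)\le n-5$.*

*Proof.* Let $H=[\alpha][\beta][\gamma][\eta]$. It is trapezoidal with top $n-3$. Since $\alpha,\eta\ge2$, we have $H\succeq[u-3][v-1]\succeq[n-5]$.

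Write $H=\sum[j][k]$, where $j$ runs over the support of $[\alpha][\gamma]$ and $k$ over that of $[\beta][\eta]$. The least values are $j_0=|\alpha-\gamma|+1$ and $k_0=|\eta-\beta|+1$. The tops of the summands form the string from $j_0+k_0-1$ to $n-3$.

If $\lambda<0$ then $|\lambda|=j_0$, and if $\lambda>0$ then $\lambda=j_0-2$. The same holds for $\mu$ and $k_0$. There are four cases.

- If $\lambda\mu=0$, then $G=H$.
- If $\lambda\mu<0$, then $G=H+[\,|\lambda|\,][\,|\mu|\,]$. The added term has top $j_0+k_0-3\ge\ell(H)-2$, so Lemma 1(a) applies.
- If $\lambda,\mu<0$, then $G$ is obtained by deleting the summand $[j_0][k_0]$. Its top is $n+1-2u\le n-7$. The remaining tops form a string containing $n-5$ and $n-3$.
- If $\lambda,\mu>0$, then $[j_0][k_0]$ is replaced by
$$[j_0][k_0]-[j_0-2][k_0-2]=[j_0+k_0-1]+[j_0+k_0-3].$$
This is trapezoidal with the same top, and $j_0+k_0-3\le n-5$. ∎

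**Example.** For $w=(RL)^4$, whose closure is $8_{18}$, we have $(\alpha,\beta,\gamma,\eta)=(2,1,2,3)$, $Q(B)=[2]$ and $Q(C)=0$. Then (7) gives $Q(w)=3[5]+4[3]+2[1]$. So $P(w)=[7]+4[5]+5[3]+3[1]$, with coefficients $1,5,10,13,10,5,1$.

## 4. Proofs of Theorem A and Corollary B

**Proposition 5.** *Let $w$ have length $n$, let $s(w)\ge2$, and let $m$ be the length of its longest syllable. Then $Q(w)$ is trapezoidal, with top $n-3$ and*
$$\ell(Q(w))\le\max\{2,\,2m-n+3\}.$$

*Proof.* We use induction on $n$. If $s(w)=2$, apply Lemmas 2 and 1(c).

Let $s(w)\ge3$. After transposing if necessary, choose $A$ so that its middle syllable is a longest syllable of $w$. Thus $\beta=m$. The words $B$ and $C$ are shorter than $w$. By Lemma 2 and induction, $Q(B)$ and $Q(C)$ are trapezoidal. When nonzero, their tops are $\gamma+\eta-3$ and $n-5$.

By Lemma 1(b), the terms
$$[u-3][v+1],\qquad[\alpha+\beta+1]Q(B),\qquad Q(C),\qquad[\alpha-1][\beta-1]Q(B)$$
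are trapezoidal. When nonzero, their tops are $n-3$, $n-3$, $n-5$ and $n-7$, respectively. Add them to $G$ one at a time. By Lemmas 4 and 1(a), $Q(w)$ is trapezoidal with top $n-3$.

Put $M=\max\{m,(n-1)/2\}$, so that the required bound is $2M-n+3$. It suffices to find one nonzero term of (7) that satisfies this bound.

*Case 1: $u-v\ge6$.* Then $v\le n/2-3$. Each $R$-syllable of $C$ lies in $U$ or in $V^T$, so its length is at most $m$. Since $m=\beta<v<u-4$, the word $C$ has at least two $R$-syllables. Hence $s(C)\ge2$, and each $L$-syllable of $C$ has length at most $v+1$. All syllables of $C$ therefore have length at most $n/2-2$. By induction, $\ell(Q(C))\le2$.

*Case 2: $3\le u-v\le5$.* Then $\ell([u-3][v+1])=|u-v-4|+1\le2$.

*Case 3: $u-v\le2$ and $\gamma>M$.* Since $\gamma>m$, we have $s(B)\ge2$ and $\eta\ge3$. Since $\gamma\ge n/2$, we have $\eta\le n/2-3$. Thus all syllables of the cyclic word $B$ have length at most $M$.

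Let $n_A=\alpha+\beta$ and $n_B=\gamma+\eta$. Then $n_B\ge n/2+3$, so $n_A-n_B\le-6$. By induction, $\ell(Q(B))\le 2M-n_B+3$. Lemma 1(b) gives
$$\ell\bigl([n_A+1]Q(B)\bigr)\le\max\{2,\ n_A-n_B+5,\ 2M-n+3\}=2M-n+3 .$$

*Case 4: $u-v\le2$ and $\gamma\le M$.* Here $\alpha,\eta\le u-2\le n/2-1$, so all of $\alpha,\beta,\gamma,\eta$ are at most $M$. If $\lambda\mu\le0$, then $G\succeq[\alpha][\beta][\gamma][\eta]$ and Lemma 1(c) applies.

Otherwise $\lambda,\mu<0$, because $\lambda+\mu=u-v-2\le0$. By (3),
$$\begin{aligned}G&=[\alpha-1][\gamma+1][\beta][\eta]+[-\lambda][\eta-1][\beta+1]\\&=[\eta-1][\beta+1][\alpha][\gamma]+[-\mu][\alpha-1][\gamma+1].\end{aligned}$$
Since $\beta+\gamma\le n-4$, we have $\min\{\beta,\gamma\}+1\le n/2-1<M$. So Lemma 1(c) gives the bound for one of the two fourfold products. ∎

*Proof of Theorem A.* Let $w$ be the word corresponding to (1), so that $P(w)=[p][q]+Q(w)$. The first summand has top $n-1$. The second is zero or trapezoidal with top $n-3$. By Lemma 1(a), $P(w)=P_K$ is trapezoidal, and
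$$\ell(K)\le\ell([p][q])=|p-q|+1,$$
with equality if $s=1$.

Consider the standard Seifert surface of the closed braid. Its first homology is the direct sum of two subspaces, of ranks $p-1$ and $q-1$, carried by the bands of $\sigma_1$ and of $\sigma_2^{-1}$. On them the symmetrized Seifert form is that of $T(2,p)$ and of $T(2,-q)$, so it is definite with opposite signs. Hence $|\operatorname{sig}K|=|p-q|$.

Now let $s\ge2$. We have $\ell(K)\equiv n-1\pmod 2$, so by Proposition 5 it remains to prove $\ell(K)\ge2m-n+3$. We may assume $w=R^mW$, where $W$ has length $r=n-m\ge3$ and contains both letters. By (5) and the identity $c_{e+m}=[m]c_{e+1}-[m-1]c_e$,
$$P(w)=[m]P(RW)-[m-1]P(W).$$
By what we have proved, $P(RW)-[r]$ involves only $[j]$ with $j\le r-2$. Likewise $P(W)-[r-1]$ involves only $[j]$ with $j\le r-3$. The leading terms contribute $[m][r]-[m-1][r-1]=[n-1]$. By (4), all other terms involve only indices at least $m-r+3=2m-n+3$. ∎

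*Proof of Corollary B.* Links of braid index at most two are $(2,k)$-torus links. Stoimenow [S1, Theorem 4] proved that an alternating link of braid index three is one of the following:

- a closed alternating 3-braid;
- a connected sum of two $(2,k)$-torus links with parallel orientation;
- a pretzel link of type $(1,a,b,c)$ with $a,b,c\ge1$ and parallel twists, up to mirror image.

Each non-split link among all these is either the closure of a braid (1) or special alternating. Theorem A covers the first kind.

For special alternating links, the positive sequence $(a_i)$ is log-concave [HMV], hence trapezoidal. Their symmetrized Seifert form is definite [M2], so $|\operatorname{sig}K|=d$ and $\ell(K)\le|\operatorname{sig}K|+1$. In both cases this last inequality implies that of Hirasawa and Murasugi. ∎

## 5. Gluing along Conway circles

For a Laurent polynomial $X$, put
$$\langle X\rangle=\frac{X(x)-X(x^{-1})}{x-x^{-1}} .$$
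Thus $\langle x^j\rangle=[j]$, and $\langle fX\rangle=f\langle X\rangle$ whenever $f(x)=f(x^{-1})$.

**Lemma 6.** *Let $X,Y\in\mathbb Z[x^{\pm1}]$. If $\langle x^kX\rangle$ and $\langle x^kY\rangle$ are trapezoidal for all $k\ge0$, then $\langle XY\rangle$ is trapezoidal.*

*Proof.* Assume $X,Y\neq0$, and write $X=\sum X_rx^r$. The coefficient of $[1]$ in $\langle x^{r+1}X\rangle$ is $X_{-r}-X_{-r-2}$, so this number is nonnegative for $r\ge0$. Therefore
$$X^0:=\sum_{r\in\mathbb Z}X_{-|r|}x^r=\sum_{r\ge0}(X_{-r}-X_{-r-2})[r+1]\succeq0 .$$
If $\langle X\rangle=\sum_{j\ge1}b_j[j]$, then $X^+:=X-X^0=\sum_{j\ge1}b_jx^j$. Decompose $Y=Y^0+Y^+$ in the same way. With $Z=\langle X^+Y^+\rangle$ we have
$$\langle XY\rangle=Y^0\langle X\rangle+X^0\langle Y\rangle+Z,$$
$$F:=\langle X^+Y\rangle=Y^0\langle X\rangle+Z,\qquad F':=\langle XY^+\rangle=X^0\langle Y\rangle+Z .$$
Every summand is $\succeq0$. So $\langle XY\rangle\succeq0$, and its support is the union of the supports of $F$ and $F'$.

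For $j\ge1$, the trapezoidal polynomial $\langle x^jY\rangle=[j]Y^0+\langle x^jY^+\rangle$ has top $j+\deg Y$, where $\deg Y$ is the largest exponent in $Y$. The indices $j$ with $b_j>0$, if any, form a string. So $F=\sum b_j\langle x^jY\rangle$ is trapezoidal by Lemma 1(a). Likewise $F'$ is trapezoidal.

If $F$ or $F'$ is zero we are done. Otherwise $X^+,Y^+\ne0$, so $Z\ne0$. The two supports then intersect, and their union is a string. ∎

We use the following standard facts.

- A connected diagram is alternating exactly when all its crossings have the same type with respect to a checkerboard shading. Below we also allow disconnected diagrams with this property. They have $P_D=0$.
- For such a diagram, $P_D(1)$ is the determinant. It equals the number of ways to smooth all crossings and obtain a single circle.
- If the diagram is connected, $h(P_D)$ is the number of crossings, minus the number of Seifert circles, plus $2$ [Cr, M1].
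- Let $\nabla_D$ denote the Conway polynomial evaluated at $z=i[2]$, where $i=\sqrt{-1}$. Then $P_D$ is $\nabla_D$ times a power of $i$.

Let a Conway circle divide an alternating diagram $D$ into tangles $T_1,T_2$. We define their *completions* according to the orientations at the four points.

If the cyclic pattern is in, out, in, out, the completions of $T_j$ are its closures $T_j^0,T_j^\infty$ by the two crossingless matchings of the four points.

If the pattern is in, in, out, out, the completions $T_j^{(k)}$, for $k\ge0$, are obtained by replacing the other tangle with the 2-braid $\sigma^{\varepsilon k}$. The sign $\varepsilon$ is chosen so that the new crossings have the same checkerboard type as the old ones. It is the same for $j=1$ and $j=2$, because the regions between equally oriented endpoints are opposite and so have the same shading.

**Proposition 7.** *If $P$ is trapezoidal for every completion of $T_1$ and of $T_2$, then $P_D$ is trapezoidal.*

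*Proof. First pattern.* This is essentially the plumbing argument of [M3, AJK]. Conway's formula [Co] gives
$$\nabla_D=\nabla_{T_1^0}\nabla_{T_2^\infty}+\nabla_{T_1^\infty}\nabla_{T_2^0}.$$
The numbers of one-circle smoothings satisfy the same identity. So at $x=1$ the two summands, if nonzero, have the same argument. Hence
$$P_D=P_{T_1^0}P_{T_2^\infty}+P_{T_1^\infty}P_{T_2^0}.$$
The numbers of Seifert circles of $T_j^0$ and $T_j^\infty$ differ by one. So if both summands are nonzero, their tops differ by $0$ or $2$. Lemma 1 finishes this case.

*Second pattern.* After mirroring, assume $\varepsilon=1$. Modulo the Conway skein relation, tangles with these boundary orientations form an algebra with basis $1,\sigma$ over $\mathbb Z[z]$, in which $\sigma^2=1+z\sigma$. The closure of $f+g\sigma$ has Conway polynomial $g$.

The substitution $z\mapsto i[2]$, $\sigma\mapsto ix$ respects the quadratic relation, and $\langle f+ixg\rangle=ig$. Let $X,Y$ be the images of $T_1,T_2$. Then, each up to a power of $i$,
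$$P_{T_1^{(k)}}=\langle x^kX\rangle,\qquad P_{T_2^{(k)}}=\langle x^kY\rangle,\qquad P_D=\langle XY\rangle. \tag{8}$$

We claim that the first power of $i$ can be chosen independently of $k$. The value of $\langle x^kX\rangle$ at $x=1$ is an affine function $\xi_0+k\xi_1$ of $k$. Its modulus counts the one-circle smoothings of $T_1^{(k)}$. In such a smoothing, at most one of the $k$ new crossings is smoothed against the orientation. So the modulus is also affine in $k$, and it must equal $|\xi_0|+k|\xi_1|$. Thus all nonzero values $\xi_0+k\xi_1$ have the same argument. When the value is zero, $P_{T_1^{(k)}}=0$. This proves the claim, and the same holds for $Y$.

After multiplying $X$ and $Y$ by powers of $i$, the first two equations in (8) hold exactly. Then $X=\langle xX\rangle-x^{-1}\langle X\rangle$ has integer coefficients, and so does $Y$. By Lemma 6, $\langle XY\rangle$ is trapezoidal. In particular its coefficients are nonnegative, so it equals $P_D$. ∎

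*Proof of Theorem C.* (1) Shade $D$ and $D'$ so that all crossings have the same type. Since the removed crossings have the same sign, the shadings match under gluing. So the result is alternating.

In any twisting of the result, the gluing circle is a Conway circle of the second pattern. The completions of its two sides are twistings of $D$ and of $D'$. Apply Proposition 7.

(2) Choose a connected alternating diagram $D$ that is not robust and has as few crossings as possible. Suppose a Conway circle has at least two crossings on each side. Then the diagrams $T_j^0,T_j^\infty$, or $T_j^{(1)}$, have fewer crossings than $D$. Each is therefore robust or disconnected, so all their twistings have trapezoidal $P$.

For any twisting of $D$, the completions along this circle are twistings of those diagrams. By Proposition 7, $D$ is robust, a contradiction. ∎

**Example.** Put $\tau_j=\sigma_j^{(-1)^{j+1}}$, and let $w_j$ be any positive word in $\tau_j,\tau_{j+1}$ containing both letters. For every $N\ge3$, the closure of the alternating $N$-braid $w_1w_2\cdots w_{N-2}$ is robust, and so satisfies Fox's conjecture. Indeed, for $N\geq4$ it is obtained by gluing the closed $(N-1)$-braid $w_1\cdots w_{N-3}\tau_{N-2}$ to the closed 3-braid $\tau_{N-2}w_{N-2}$ at the two displayed crossings $\tau_{N-2}$. The claim follows by induction from Theorems A and C(1).
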